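\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\n}{\mathbf n}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Ab}{\mathbb A}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Cc}{\mathcal C}
\newcommand{\gh}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Wick}{\mathrm{Wick}}

\title{Conformal invariance of double random currents: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Duminil-Copin, Lis and Qian that the cluster boundaries of the critical double random current on the square lattice converge, as curves, to CLE$_4$ and two-valued sets of the Gaussian free field. The proof covers free and wired boundary conditions in every Jordan domain, and uses no result from either of the two original papers. The switching lemma takes the place of the dimer model. One qualitative estimate, derived from the FKG inequality for a pair of Ising models, takes the place of the tightness criterion and the four-arm estimates.
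\end{abstract}

\section{Introduction}

\subsection{Motivation and overview}

The double random current is a percolation model in which two vertices are connected with probability equal to the square of their Ising correlation. Duminil-Copin, Lis and Qian \cite{DLQ1,DLQ2} found its critical scaling limit on the square lattice. The boundaries of its clusters become level loops of the Gaussian free field (GFF), and with free boundary conditions the outermost ones form a CLE$_4$. The theorem has since been used to couple the Ising magnetisation field with the GFF \cite{AHL}.

The original proof takes two papers. The first passes from currents to alternating flows and then to two dimer models, computes an inverse Kasteleyn matrix, and identifies the limit through local sets of the GFF. The second supplies the a priori estimates: a mixing property, an Aizenman--Burchard criterion, a bound on connections to the boundary, and two four-arm bounds. These are delicate because the model has no FKG inequality. The detailed convergence statements \cite[Theorems 6.2 and 6.4]{DLQ1} assume a $C^1$ boundary. More recently, results on the six-vertex model have led to analogous theorems for the random-cluster model with $q=4$ \cite{ADHLM} and for critical Ashkin--Teller currents \cite{OAI}. The latter work includes our model, with clusters compared in the Hausdorff distance.

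The proof given here has three steps.
\begin{itemize}
\item[(i)] By the switching lemma, correlations of height increments are squares of fermionic correlations. This gives the moments of the height function. A one-arm bound fixes the boundary values.
\item[(ii)] Two long open paths that come close to each other are locally connected. We prove this by colouring the closed edges with two independent Ising models, which restores the FKG inequality. By a classical fact on conformal maps, this single estimate turns convergence of sets into convergence of curves.
\item[(iii)] The moments identify the boundary cluster of the wired model. Applying this twice shows that certain CLE$_4$ loops are each enclosed by a cluster of the free model. A two-point identity shows that no cluster encloses two of them.
\end{itemize}
The inputs are three theorems on a single Ising model (Section~\ref{sec:input}) and the basic theory of two-valued sets (Section~\ref{sec:tvs}).

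Several ideas come from earlier work. The use of two-valued sets, and the exploration by alternating dual and primal layers, are those of \cite{DLQ1}. The coupling of Section~\ref{sec:coupling} is due to \cite{DL,DLQ1,Lis17,Lis22}. Lemma~\ref{lem:boson} is a case of Dub\'edat's bosonization \cite{Dub}, and the moment computation follows Kenyon \cite{Ken}. Lemma~\ref{lem:merge}, and the idea of combining it with boundary crossing bounds for the FK model, come from \cite{DLQ2}, where statements corresponding to (ii) were first proved. Monotone descriptions of the closed edges are also used in \cite{AHL,OAI}. Proving that two families of clusters agree from one inclusion and the independence of their signs is an idea of Aru, Lupu and Sep\'ulveda \cite{ALS}, applied to currents in \cite{OAI}. What we add is the short derivation of (ii), and an identification that needs no other arm estimate than the one-arm bound.

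\paragraph{Notation}
A \emph{lattice} is $\delta\mathbb Z^2$ or its dual, and its vertices are \emph{sites}. For a set $S$ of sites, $[S]$ is the union of the closed squares of side $\delta$ centred on $S$. We write $\Lambda_r(x)$ for the box $x+[-r,r]^2$ and for the part of the lattice in it. A finite connected subgraph $G$ of a lattice is \emph{simply connected} if its bounded faces are lattice squares, and $\partial G$ is then the closed walk around its unbounded face. All such graphs lie in one fixed large box.

The distance between two loops is the uniform distance up to reparametrization. Two families of loops are $\ep$-close if the loops of diameter more than $\ep$ in either family can be matched injectively to loops of the other at distance at most $\ep$. Simply connected graphs $G^\delta$ \emph{approximate} a Jordan domain $D$ if $\partial G^\delta\to\partial D$ as loops.

The Dirichlet Green function $\Gr_\Omega$ has singularity $-\frac1{2\pi}\log|z-w|$, and it is the covariance of the GFF. We set
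\[
\lambda=\sqrt{\pi/8},\qquad a=\sqrt2\lambda=\frac{\sqrt\pi}2,\qquad
\Wick_\Omega(z_1,\dots,z_n)=\sum_{\text{pairings}}\ \prod_{\{j,k\}}\Gr_\Omega(z_j,z_k).
\]

\subsection{Convergence of the interfaces}

A \emph{current} on a finite graph assigns an integer $\n_e\ge0$ to each edge. Its set of sources $\partial\n$ consists of the vertices at which the total current is odd. Its weight is $w(\n)=\prod_e\beta^{\n_e}/\n_e!$, where $\beta=\frac12\log(1+\sqrt2)$. The \emph{double random current} is the sum $\n=\n_1+\n_2$ of two independent sourceless currents sampled proportionally to $w$. An edge is \emph{open} if $\n_e>0$, and an open edge is \emph{odd} or \emph{even} according to the parity of $\n_e$. \emph{Clusters} are the components of the graph of open edges, isolated vertices included.

Let $G$ be simply connected. The \emph{free} model is the double random current on $G$. The \emph{wired} model is the one on the full dual graph $G^*$, in which the unbounded face of $G$ is a single vertex $\gh$. In the language of \cite{DLQ1}, this is the wired model on the weak dual of $G$.

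The \emph{outer boundary} of a cluster $\Cc$ is the boundary of the unbounded component of $\Cb\setminus[\Cc]$. The bounded components are its \emph{holes}, which we identify with the sets of sites in them, and their boundaries are its \emph{inner boundaries}. The cluster of $\gh$ is taken to contain all dual sites outside $G$, so it has only inner boundaries. Below, $\Lc_{-b,b'}$ is the family of loops of the two-valued set $\Ab_{-b,b'}$.

\begin{theorem}[Free boundary conditions]\label{thm:free}
Let $G^\delta$ approximate a Jordan domain $D$. The family of all outer and inner boundaries in the free model converges in distribution to a conformally invariant limit, described as follows.
\begin{itemize}
\item The limit of the outer boundaries of outermost clusters is a CLE$_4$ in $D$.
\item Given the limit $\gamma$ of the outer boundary of a cluster, the limit of its inner boundaries is $\Lc_{-2\lambda,(2\sqrt2-2)\lambda}$ in the interior of $\gamma$.
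\item The construction starts afresh, independently, inside each limiting inner boundary.
\end{itemize}
\end{theorem}

\begin{theorem}[Wired boundary conditions]\label{thm:wired}
Under the same assumption, the family of all boundaries in the wired model converges in distribution to a conformally invariant limit. The inner boundaries of the cluster of $\gh$ converge to $\Lc_{-\sqrt2\lambda,\sqrt2\lambda}$ in $D$, and each of these loops contains an independent copy of the limit in Theorem~\ref{thm:free}.
\end{theorem}

\subsection{Joint convergence with the nesting field}

Let $\Cc$ be a cluster in a plane graph, and let $z$ be a vertex or a face. Put $m_\Cc(z)=\frac12$ if $z\in\Cc$. Otherwise, let $m_\Cc(z)\in\{0,1\}$ be the parity of the number of odd edges of $\Cc$ crossed by a curve from $z$ to infinity. The \emph{nesting field} \cite{DL} is
\begin{equation}\label{eq:nesting}
H=\sum_\Cc\epsilon_\Cc\,m_\Cc,
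\end{equation}
where the $\epsilon_\Cc$ are independent fair signs. In the wired model we subtract its value at $\gh$. Its values on the faces define a piecewise constant function on the plane.

\begin{theorem}[Joint convergence]\label{thm:field}
In the coupling of Section~\ref{sec:coupling}, the free and wired nesting fields, integrated against test functions, converge to $h/\sqrt\pi$ for one zero-boundary GFF $h$ in $D$. The convergence is joint with that in Theorems~\ref{thm:free} and~\ref{thm:wired}, and the limiting loops are the iterated two-valued sets of $h$. (Inside a CLE$_4$ loop of negative label, the signs of the two values are reversed.)
\end{theorem}

\paragraph{Organization}
Section~\ref{sec:input} states the Ising inputs and Section~\ref{sec:discrete} contains the discrete preliminaries. Steps (i) and (ii) are carried out in Sections~\ref{sec:moments} and~\ref{sec:pinch}. Section~\ref{sec:continuum} prepares the continuum side, and Section~\ref{sec:limit} proves the three theorems.

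\section{Input from the theory of the Ising model}\label{sec:input}

We use the Griffiths and FKG inequalities, Kramers--Wannier duality and the Edwards--Sokal coupling without further reference. We also use the switching lemma \cite{GHS}: if $\mathcal F_A$ is the event that each cluster of $\n_1+\n_2$ contains an even number of vertices of $A$, then for every bounded $F$,
\begin{equation}\label{eq:switch}
\sum_{\partial\n_1=\partial\n_2=\emptyset}w(\n_1)w(\n_2)F(\n_1+\n_2)\mathbf 1_{\mathcal F_A}
=\sum_{\partial\n_1=\partial\n_2=A}w(\n_1)w(\n_2)F(\n_1+\n_2).
\end{equation}
Three results on the critical model are needed.

\begin{theorem}[Crossing bounds \cite{DHN}]\label{thm:rsw}
In a rectangle of given aspect ratio, with any boundary conditions, the crossing probability of the critical FK-Ising model is bounded away from $0$ and $1$.
\end{theorem}

\begin{theorem}[Crossing a quad {\cite[Theorem 6.1]{CS}}]\label{thm:quad}
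Let $Q$ be a lattice quadrilateral whose sides are alternately primal paths $\alpha,\alpha'$ and dual paths. Let $L$ be the extremal distance between $\alpha$ and $\alpha'$. Suppose that $B(z,t)\subset Q\subset B(z,1/t)$ and that each side has harmonic measure at least $t$ from $z$. If each of $\alpha,\alpha'$ is merged into one vertex, then
\[
\langle\sigma_\alpha\sigma_{\alpha'}\rangle_Q\le Ce^{-\pi L/2}+o(1),
\]
where $C$ is absolute, and $o(1)\to0$ as $\delta\to0$ uniformly for fixed $t$.
\end{theorem}

Indeed, the left side is an FK crossing probability. Up to a bounded factor due to the wiring convention, \cite{CS} gives its limit explicitly, and the limit is $O(\sqrt u)$ in terms of a cross-ratio $u=O(e^{-\pi L})$.

A \emph{corner} $c=(v,u)$ is a vertex $v$ with an incident face $u$. Take an even number of corners $c_1,\dots,c_n$ with distinct vertices, and dual paths $\gamma$ joining the $u_j$ in pairs. Let $\n\cdot\gamma$ be the total current across $\gamma$. The fermionic (order-disorder) correlator is
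\[
\chi(c_1,\dots,c_n)=\sum_{\partial\n=\{v_1,\dots,v_n\}}(-1)^{\n\cdot\gamma}w(\n)\Big/\sum_{\partial\n=\emptyset}w(\n).
\]
Only its sign depends on $\gamma$. We write $G^\delta\to\Omega$ for Carath\'eodory convergence of simply connected graphs to a simply connected domain. This means that each compact subset of $\Omega$ is eventually covered by bounded faces of $G^\delta$, and each point of $\partial\Omega$ is a limit of points of $\partial G^\delta$.

\begin{theorem}[Convergence of fermions {\cite[Theorem 1.2]{CHI}}]\label{thm:fermion}
Let $G^\delta\to\Omega$, and let $\varphi$ map $\Omega$ conformally onto the upper half-plane. Put $x_j^+=\varphi(v_j)$ and $\theta_j^+=(\mathrm i\varphi'(v_j)(u_j-v_j))^{1/2}$, and let $x_j^-,\theta_j^-$ be their complex conjugates. Uniformly over corners that stay away from $\partial\Omega$ and from each other,
\[
\pm\chi(c_1,\dots,c_n)=\mathrm{Pf}\bigg[\frac{\mathbf 1_{j\ne k}}\pi\sum_{s,t=\pm}\frac{\theta_j^s\theta_k^t}{x_j^s-x_k^t}\bigg]_{j,k\le n}+o(\delta^{n/2}).
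\]
\end{theorem}

The case $n=2$ goes back to \cite{HS}, and the Pfaffian structure is exact on the lattice \cite{CCK}. Parts of $G^\delta$ attached to the main polygon by a cut vertex factor out of $\chi$, so they play no role.

\section{Preliminaries on the discrete model}\label{sec:discrete}

\subsection{The height function and the dual current}\label{sec:coupling}

Let $G$ be a finite connected plane graph. A \emph{height function} is a function $H$ on vertices and faces, defined up to an additive constant, that changes by $\pm\frac12$ across every corner. If an edge $e$ has endpoints $v,v'$ and sides $u,u'$, then $H(v)=H(v')$ or $H(u)=H(u')$. We sample $H$ together with configurations $\n$ on $G$ and $\n^\dagger$ on $G^*$, with probability proportional to the product over the edges of the following weights.
\[
\begin{array}{c|c|c|c}
\text{heights}&e\text{ in }\n&e^*\text{ in }\n^\dagger&\text{weight}\\\hline
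H(u)\ne H(u')&\text{odd}&\text{closed}&1\\
H(v)\ne H(v')&\text{closed}&\text{odd}&1\\
\text{both pairs equal}&\text{even}&\text{closed}&\sqrt2-1\\
\text{both pairs equal}&\text{closed}&\text{even}&\sqrt2-1\\
\text{both pairs equal}&\text{closed}&\text{closed}&2-\sqrt2
\end{array}
\]
We call this \emph{the coupling on $G$}. It is symmetric in $G$ and $G^*$, and open edges of $\n$ and $\n^\dagger$ never cross.

\begin{lemma}[Marginals and Markov property]\label{lem:coupling}
\leavevmode
\begin{itemize}
\item[(a)] The odd and even edges of $\n$ have the law of those of the double random current. Given $\n$, the function $H$ is distributed as \eqref{eq:nesting}, up to a constant.
\item[(b)] Let $W_1,\dots,W_k$ be disjoint connected sets of vertices. Condition on $\n$ outside the induced graphs $G[W_i]$, and on the increments of $H$ at the corners of the remaining vertices. If all edges leaving each $W_i$ are closed in $\n$, then the configurations on the $G[W_i]$ are independent copies of the couplings on these graphs.
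\end{itemize}
The same holds with $(G,\n)$ replaced by $(G^*,\n^\dagger)$.
\end{lemma}

\begin{proof}
After summing over the state of $e^*$, an edge $e$ that is closed in $\n$ has weight $\mathbf 1\{H(u)=H(u')\}$. In terms of increments, this says that the two corners next to $e$ at $v$ carry the same increment, and likewise at $v'$. These two conditions are separate, and they make the increments around $e$ sum to zero. Hence the weight factorizes across closed edges, which gives (b).

Given $\n$, one increment in a cluster determines the increments at all corners of that cluster. So the functions \eqref{eq:nesting} are all the compatible height functions. If there are $k(\n)$ clusters, the weight of $\n$ is thus $2^{k(\n)}(\sqrt2-1)^{\#\text{even}}$.

On the other hand, a sourceless $\n$, viewed as a multigraph on the vertex set $V$, has $2^{\sum\n_e-|V|+k(\n)}$ even subgraphs. Its probability under the double random current is therefore proportional to $2^{k(\n)}\prod_e(2\beta)^{\n_e}/\n_e!$. Summing over values gives an odd edge the weight $\sinh2\beta=1$, and an even edge the weight $\cosh2\beta-1=\sqrt2-1$. This proves (a).
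\end{proof}

\begin{lemma}[Bosonization]\label{lem:boson}
For an even number of corners with distinct vertices,
\[
\Eb\prod_{j=1}^n\big(H(u_j)-H(v_j)\big)=2^{-n}\chi(c_1,\dots,c_n)^2.
\]
\end{lemma}

\begin{proof}
Let $(v,u)$ be a corner with $v\in\Cc$. For $\Cc'\ne\Cc$, we have $m_{\Cc'}(u)=m_{\Cc'}(v)$, and this value is the same for all $v\in\Cc$. Thus $H(v)-H(u)=\frac12\epsilon_\Cc(-1)^{m_\Cc(u)}=\frac12\tau_\Cc\tau^\dagger_u$, where
\[
\tau_\Cc=\epsilon_\Cc\prod_{\Cc'\ne\Cc}(-1)^{m_{\Cc'}(v)},\qquad\tau_u^\dagger=\prod_{\Cc'}(-1)^{m_{\Cc'}(u)}.
\]
Given $\n$, the $\tau_\Cc$ are independent fair signs, and $\prod_j\tau^\dagger_{u_j}=(-1)^{\n\cdot\gamma}$. The expectation is therefore $2^{-n}\Eb[(-1)^{\n\cdot\gamma}\mathbf 1_{\mathcal F_A}]$ with $A=\{v_1,\dots,v_n\}$. Now apply \eqref{eq:switch}.
\end{proof}

\subsection{Upper bounds on connections}

\begin{lemma}[Merging vertices]\label{lem:merge}
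Let $X,Y$ be disjoint sets of vertices in a finite graph $G$. Then $\Pb_G[X\leftrightarrow Y]\le\langle\sigma_X\sigma_Y\rangle^2$, where the correlation is computed with each of $X,Y$ merged into one vertex. Equality holds if $X$ and $Y$ are single vertices.
\end{lemma}

\begin{proof}
The last claim is \eqref{eq:switch}, so it suffices to show that merging $X$ increases $\Pb[X\leftrightarrow Y]$. Let $Z(G)$ be the total weight of sourceless currents, and put
\[
q(G)=Z(G/X)/Z(G)=\sum_{A\subset X}\langle\sigma_A\rangle_G.
\]
By Griffiths' inequality, $q$ increases with the graph. Let $\mathbf S$ be the set of vertices connected to $Y$. For $S$ disjoint from $X$, the weight of $\{\mathbf S=S\}$ is $Z(G\setminus S)^2$ times a factor that is unaffected by the merging. Hence
\[
\Pb_{G/X}[\mathbf S=S]=\frac{q(G\setminus S)^2}{q(G)^2}\,\Pb_G[\mathbf S=S]\le\Pb_G[\mathbf S=S].
\]
Sum over $S$.
\end{proof}

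\begin{corollary}\label{cor:arm}
\leavevmode
\begin{itemize}
\item[(a)] Let $\delta\le r\le R/2$. If a graph agrees with a subgraph of the lattice in $\Lambda_R(x)$, then $\Pb[\Lambda_r(x)\leftrightarrow\partial\Lambda_R(x)]\le(r/R)^c$, with $c>0$ absolute.
\item[(b)] On a subgraph of the lattice, the number of clusters that meet $\Lambda_r(x)$ and have diameter at least $r$ has an exponential tail, uniformly in the graph, $x$ and $r$.
\end{itemize}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:merge} bounds the probability in (a) by the FK crossing probability of a wired annulus, to which Theorem~\ref{thm:rsw} applies. For (b), cover $\Lambda_r(x)$ by boxes of radius $r/8$ and reveal, one at a time, the clusters meeting one of them. At each stage the rest of the graph carries a double random current. By (a), it contains a further cluster of the required size meeting that box with probability at most $2^{-c}$. (If $r<8\delta$, the number of clusters is bounded.)
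\end{proof}

\section{Moments of the height function}\label{sec:moments}

From now on, the height function of a simply connected graph vanishes on the unbounded face. We write $H(z)$ for its value at a vertex or face within distance $\delta$ of $z$.

\begin{proposition}\label{prop:moments}
Let $z_1,\dots,z_n$ be at mutual distances at least $d>0$, and let $\delta$ be small compared with $d$.
\begin{itemize}
\item[(a)] For every simply connected $G$,
\[
\Big|\Eb\prod_jH(z_j)\Big|\le C(n,d)\min_j\big(\operatorname{dist}(z_j,\partial G)+\delta\big)^{c/2}.
\]
\item[(b)] If $G^\delta\to\Omega$ and the $z_j$ lie in $\Omega$, then $\Eb\prod_j\sqrt\pi H(z_j)\to\Wick_\Omega(z_1,\dots,z_n)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Expand the product using \eqref{eq:nesting} and average over the signs. A term survives only if each of its clusters occurs at least twice. Such a cluster contains or surrounds two of the points, so its diameter is at least $d/2$. Also, a cluster with $m_\Cc(z_j)>0$ meets the segment from $z_j$ to the nearest point of $\partial G$. Let $N$ be the number of clusters of diameter at least $d/2$, and $E_j$ the event that one of them meets this segment. The moment lies between $0$ and $\Eb[N^n\mathbf 1_{E_j}]$. Now use Cauchy--Schwarz and Corollary~\ref{cor:arm}.

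(b) Odd moments vanish, so let $n$ be even. Take further distinct points $w_j\in\Omega$ and disjoint paths in $\Omega$ from $w_j$ to $z_j$. Approximate each path by a chain of $O(1/\delta)$ corners. Then $H(z_j)-H(w_j)$ is the sum of the increments $H(u)-H(v)$ along the $j$th chain, with alternating signs. For one corner from each chain, Lemma~\ref{lem:boson} and Theorem~\ref{thm:fermion} give
\[
\Eb\prod_j\big(H(u_j)-H(v_j)\big)=\frac1{(2\pi)^{n}}\sum_{s,t\in\{\pm\}^n}P_sP_t\prod_j\theta_j^{s_j}\theta_j^{t_j}+o(\delta^n),
\qquad P_s=\mathrm{Pf}\bigg[\frac{\mathbf 1_{j\ne k}}{x_j^{s_j}-x_k^{s_k}}\bigg].
\]
If $s_j\ne t_j$, then $\theta_j^{s_j}\theta_j^{t_j}=|\varphi'(v_j)|\delta/\sqrt2$ does not depend on the direction of the corner. Consecutive terms along the $j$th chain then cancel to leading order. So only $s=t$ contributes in the limit.

For these terms, the alternating sums of $(\theta_j^+)^2$ and $(\theta_j^-)^2$ are Riemann sums for $\mathrm i\,dx_j$ and $-\mathrm i\,d\bar x_j$, where $x_j$ runs along the image of the $j$th path under $\varphi$. Moreover, by the determinant identity \cite[Lemma 3.1]{Ken},
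\[
P_s^2=\sum_{\text{pairings}}\ \prod_{\{j,k\}}(x_j^{s_j}-x_k^{s_k})^{-2}.
\]
Hence $\Eb\prod_j\sqrt\pi(H(z_j)-H(w_j))$ tends to the sum over pairings of the products of
\begin{multline*}
\frac1{2\pi}\operatorname{Re}\iint\Big(\frac{dx_j\,d\bar x_k}{(x_j-\bar x_k)^2}-\frac{dx_j\,dx_k}{(x_j-x_k)^2}\Big)\\
=\Gr_\Omega(z_j,z_k)-\Gr_\Omega(z_j,w_k)-\Gr_\Omega(w_j,z_k)+\Gr_\Omega(w_j,w_k).
\end{multline*}
Finally, let the $w_j$ tend to distinct points of $\partial\Omega$. The Green functions involving some $w_j$ tend to zero. By (a), so does the upper limit, as $\delta\to0$, of each moment involving some $H(w_j)$.
\end{proof}

\section{Absence of pinches}\label{sec:pinch}

Let $G^\delta$ approximate a Jordan domain $D$, and let $\n$ be the free or the wired model. In this section, sites, edges and faces are those of the lattice carrying $\n$. In the wired case, we call the sites in the unbounded face of $G^\delta$ \emph{exterior}, and we declare open every lattice edge that crosses no edge of $G^\delta$. The cluster of $\gh$ then becomes the infinite cluster.

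An \emph{$(\ep,\eta)$-pinch} is a pair of sites $x,y$ with $|x-y|\le\ep$ that are both joined to $\partial\Lambda_\eta(x)$ by open paths, but are not joined to each other inside $\Lambda_\eta(x)$. In the free case we also require $\Lambda_{2\eta}(x)\subset D$. All boxes below then lie inside $G^\delta$, and no site is exterior.

\begin{theorem}\label{thm:pinch}
For every $\eta>0$, we have $\lim_{\ep\to0}\limsup_{\delta\to0}\Pb[\text{there is an $(\ep,\eta)$-pinch}]=0$.
\end{theorem}

\subsection{Colouring the closed edges}

The odd edges of $\n_i$ are the interfaces of a critical Ising model $\sigma^i$ on the faces. It has $+$ boundary conditions in the free case, and free boundary conditions in the wired case. Call $(\sigma^1_u,\sigma^2_u)$ the \emph{colour} of the face $u$. Given the colours, an edge between different colours is open. The other edges are closed independently with probability $1/\cosh^2\beta$, and we decide this with independent coins attached to all edges. In particular, a \emph{closed dual path}, meaning one that crosses only closed edges, has a single colour.

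Fix one of the four colours and call it blue. After flipping spins if necessary, it is $(+,+)$. An edge is \emph{blue} if it is closed and its sides are blue, and \emph{red} otherwise. Thus open edges are red. The set of blue edges is an increasing function of $\sigma^1$, $\sigma^2$ and the coins. It therefore satisfies the FKG inequality and is monotone in the boundary conditions, also when some spins and coins are fixed.

For a box $\Lambda$, let $\mu_\Lambda^\pm$ be the law of the colours and coins in $\Lambda$ when both Ising models have $\pm$ boundary conditions. To \emph{reveal} a set $S$ of sites is to condition on the colours and coins of all faces and edges incident to it. We say that $S$ is \emph{sealed} in $\Lambda$ if it contains the exterior sites of $\Lambda$, and all edges of $\Lambda$ between $S$ and $\Lambda\setminus S$ are blue. A set of sites \emph{is blue} if all edges incident to it are blue.

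\begin{lemma}\label{lem:blue}
\leavevmode
\begin{itemize}
\item[(a)] For concentric boxes $\Lambda'\subsetneq\Lambda$ with a fixed ratio of sizes, $\mu_\Lambda^+$ and $\mu_\Lambda^-$ agree up to a bounded factor on events in $\Lambda'$.
\item[(b)] Reveal $S$, and condition on everything outside $\Lambda$. If $S$ is sealed in $\Lambda$ and $P\subset S$ lies strictly inside $\Lambda$, then the set of blue edges of $\Lambda\setminus S$ stochastically dominates the same set under $\mu_\Lambda^-[\,\cdot\mid P\text{ is blue}]$.
\item[(c)] In the setting of (b), let $\Lambda=\Lambda_{3\rho}(x)$ with $\rho\ge10\delta$. With conditional probability at least $c_0>0$, no red path in $\Lambda\setminus S$ joins $\Lambda_\rho(x)$ to $\partial\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) It is enough to treat one Ising model. The density of $\mu^+$ with respect to $\mu^-$ on the spins of $\Lambda'$ is increasing. Its maximum is thus $\mu^+[E]/\mu^-[E]$, where $E$ is the event that all these spins are $+$. Under $\mu^-$, a $+$ circuit surrounds $\Lambda'$ with probability at least $c'>0$: by Theorem~\ref{thm:rsw}, we can find an open FK circuit inside a dual one. Conditioning on the outermost $+$ circuit gives $\mu^-[E]\ge c'\mu^+[E]$. The opposite bound follows by flipping the spins.

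(b) A face of $\Lambda$ with vertices both in $S$ and outside $S$ borders a blue edge, so it is blue. Repainting in blue all faces of $\Lambda$ incident to $S$ therefore does not change the conditional law in $\Lambda\setminus S$. The claim follows by monotonicity.

(c) Under $\mu_\Lambda^+$, the open edges are those of the double random current on $\Lambda$. By Corollary~\ref{cor:arm}(a), a closed dual circuit in $\Lambda_{2\rho}(x)$ surrounds $\Lambda_\rho(x)$ with probability at least $1-2^{-c}$. By monotonicity, a blue circuit is at least as likely as one of any other colour. Conclude by (a), and by (b) with $P=\emptyset$.
\end{proof}

\subsection{Red paths stay away from blue sets}

Fix $s>0$ and a point $x_0$, and write $\Lambda^k=\Lambda_{ks}(x_0)$. The next proof resembles that of the extinction of a critical branching process. At each scale the expected number of survivors is bounded, and a bounded number of survivors can all be killed with positive probability.

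\begin{proposition}\label{prop:away}
Let $P\subset\Lambda^4$ be a connected set of sites of diameter at least $s$, and let $\nu=\mu^-_{\Lambda^6}[\,\cdot\mid P\text{ is blue}]$. Then
\[
\lim_{\ep\to0}\limsup_{\delta\to0}\,\sup_P\,\nu[\text{a red path from $\partial\Lambda^5$ comes within distance $\ep$ of }P]=0.
\]
\end{proposition}

\begin{proof}
We may fill the holes of $P$. Let $\psi$ map $\Cb\setminus[P]$ conformally onto $\{|w|>1\}$, fixing infinity, and call $|\psi(z)|-1$ the \emph{level} of $z$. By Beurling's estimate, a connected subset of $\Lambda^6\setminus[P]$ of diameter $t$ has an image of diameter $O(\sqrt{t/s})$. In particular, points within distance $\ep$ of $P$ have level $O(\sqrt{\ep/s})$. Comparing the Green function $\log|\psi|$ with that of the exterior of a box, we see that points on or outside $\partial\Lambda^5$ have level at least $2r_0$, for an absolute $r_0\in(0,1)$.

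Fix $r\le r_0/10$. Below, $\delta$ is small in terms of $r$ and $s$, uniformly in $P$. Let $S$ consist of the sites on or outside $\partial\Lambda^5$, and of those joined to $\partial\Lambda^5$ by a red path of sites of level greater than $r$. A \emph{tip} is a site outside $S$ joined to $S$ by a red edge. Tips have level $r-o(1)$. Let $p_r$ be the probability that there is a tip, that is, that a red path from $\partial\Lambda^5$ reaches level at most $r$. We must show that $p_r$ is small for small $r$.

Place $\lceil2\pi/r\rceil$ equally spaced points $\zeta$ on the unit circle. Let $N$ be the number of them that are within distance $2r$ of the image of a tip. The image of every tip is that close to some $\zeta$.

\medskip\noindent\emph{Step 1: $\nu[N]\le C$.}
Fix $\zeta$. Choose simple lattice paths $\alpha,\alpha'$, with endpoints adjacent to $P$, whose images follow the arcs $|w-\zeta|=3r$ and $|w-\zeta|=r_0$ in $\{|w|>1\}$ up to $o(1)$. Together with two arcs of $\partial[P]$ they bound a quad $Q$. The part of the circle $|w-\zeta|=\rho$ outside the unit disc has angle $\pi+O(\rho)$. Hence the extremal distance between $\alpha$ and $\alpha'$ is at least $\frac1\pi\log\frac1r-C$. By Koebe's theorem and conformal invariance, $Q$ satisfies the assumptions of Theorem~\ref{thm:quad} with $t=t(r,s)$.

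If $\zeta$ is counted in $N$, a red path joins $\alpha'$ to $\alpha$ in $Q$. A closed dual path that starts on $\partial[P]$ is blue, so it cannot cross this red path. By planar duality, an \emph{open} path joins $\alpha'$ to $\alpha$ in $Q$.

By Lemma~\ref{lem:blue}(a), we may estimate this event under $\mu^+_{\Lambda^6}[\,\cdot\mid P\text{ is blue}]$, at the cost of a constant. This measure is the double random current on $\Lambda^6\setminus P$, conditioned on the face containing $P$ being blue. The condition has probability at least $1/4$ by Griffiths' inequality. Lemma~\ref{lem:merge} and Theorem~\ref{thm:quad} now bound the probability by $Cr$. Sum over $\zeta$.

\medskip\noindent\emph{Step 2: killing the tips.}
Reveal $S$. Let $\Sigma$ be the set of points at distance exactly $r/4$ from the image of the set of tips. It is covered by $N$ discs of radius $3r$ and stays at distance at least $r/2$ from the unit circle. By Koebe's distortion theorem, $\psi^{-1}(\Sigma)$ can be covered by at most $CN$ boxes $\Lambda_{\rho_i/2}(z_i)$, centred on it and with $\rho_i\ge c(r,s)$, such that each $\Lambda_{3\rho_i}(z_i)$ avoids $[P]$ and has an image of diameter less than $r/4$.

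These larger boxes contain no tip, so $S$ is sealed in each of them. By Lemma~\ref{lem:blue}(c) and the FKG inequality, with conditional probability at least $c_0^{CN}$ no red path outside $S$ crosses any of the annuli $\Lambda_{3\rho_i}(z_i)\setminus\Lambda_{\rho_i}(z_i)$. On this event no red path from $\partial\Lambda^5$ reaches level $r/2$. Indeed, after its last visit to $S$, such a path would start from a tip and meet $\psi^{-1}(\Sigma)$.

\medskip\noindent\emph{Conclusion.}
By the two steps and Jensen's inequality,
\[
p_r-p_{r/2}\ge\nu\big[c_0^{CN}\mathbf 1_{N\ge1}\big]\ge p_r\,e^{-C'/p_r},
\]
with $C'$ absolute. Sum this over $k$ consecutive dyadic values of $r$. For all small $\delta$, the last probability $p$ satisfies $kpe^{-C'/p}\le1$. So $p\to0$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pinch}]
We start with a remark on exterior sites. For each $t>0$ there is $t'>0$ such that, for small $\delta$, any two of them within distance $t'$ are joined by a path of declared edges of diameter at most $t$. To see this, follow the segment between them. Replace the part between its first and last visits to $\partial G^\delta$ by a path running just outside $\partial G^\delta$. One of the two ways round is short, since $\partial G^\delta$ converges uniformly to a Jordan curve.

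Choose $s\le\eta/24$ so that the exterior sites of any box $\Lambda^6$ are joined by open paths inside $\Lambda_{\eta/2}(x_0)$. By a finite covering, it suffices to consider pinches with $x,y$ in a fixed box $\Lambda^1$. A closed dual path or circuit separates $x$ from $y$ in $\Lambda_\eta(x)$. At the cost of a factor $4$, assume that it is blue. Then the red clusters of $x$ and $y$ in $\Lambda^6$ are distinct, both reach $\partial\Lambda^6$, and at most one contains an exterior site. By symmetry, say that the cluster of $y$ contains none.

Call a red cluster of $\Lambda^4$ a \emph{piece} if it meets $\Lambda^1$ and $\partial\Lambda^4$. Order the sites of $\Lambda^1$. For each such site $v$, reveal the union $S_v$ of the red clusters in $\Lambda^6$ of $v$ and of the exterior sites. This set is sealed, and revealing it decides whether $v$ is the first site of a piece $P$. If $P$ is the piece of $x$, then $y$ is joined to $\partial\Lambda^5$ by a red path outside $S_v$. Apply Lemma~\ref{lem:blue}(b) and sum over $v$. The probability of our event is at most the supremum in Proposition~\ref{prop:away} times the expected number of pieces.

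It remains to bound this expectation uniformly in $\delta$. By the first remark, boundedly many pieces contain an exterior site of $\Lambda^3$. Each other piece contains a red cluster of $\Lambda^3$ that has no exterior site and joins $\Lambda^1$ to $\partial\Lambda^3$. Reveal the red clusters in $\Lambda^3$ of the exterior sites, and then those of the sites of $\Lambda^1$ one at a time. By Lemma~\ref{lem:blue}(c), at each stage no further crossing exists with probability at least $c_0$. So the expected number of these clusters is at most $1/c_0$.
\end{proof}

\section{Preliminaries in the continuum}\label{sec:continuum}

\subsection{Two-valued sets}\label{sec:tvs}

Let $K\subset\overline D$ be a random closed connected set containing $\partial D$. Give each component of $D\setminus K$ a \emph{label} in $\{-b,b'\}$, where $b,b'>0$, and let $h_K$ be the function equal to the labels off $K$ and to zero on $K$. Given $(K,h_K)$, let $h^K$ be a zero-boundary GFF in $D\setminus K$. If $h=h_K+h^K$ is a GFF in $D$, then $K$ is a thin local set of $h$ with two values. We use the following facts.
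\begin{itemize}
\item[(T1)] For $b+b'\ge2\lambda$ such a set exists, is unique and is a function of $h$. It is denoted by $\Ab_{-b,b'}(h)$. It is conformally invariant, has zero area in $D$, and its complementary components are Jordan domains \cite[Proposition 2 and Section 6]{ASW}.
\item[(T2)] The loops of $\Ab_{-2\lambda,2\lambda}$ form a CLE$_4$. They avoid $\partial D$, and finitely many of them exceed any given diameter. Given the loops, the signs of the labels are independent and fair (Miller and Sheffield; see \cite{ASW,AS}).
\item[(T3)] If $b+b'=2\lambda$, the set consists of $\partial D$ and countably many crosscuts, the excursions of level lines. Each crosscut lies on the boundary of one component of each label. Their endpoints are dense in $\partial D$, as level lines can be started at any given boundary point \cite[Section 3.2]{AS}, \cite[Section 7]{MSW}.
\item[(T4)] No loop of $\Ab_{-2\lambda,b'}$ with label $-2\lambda$ touches $\partial D$ \cite[Lemma 3.8]{AS}.
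\end{itemize}

When we iterate these sets, labels are added up. Call the components $O$ of $D\setminus\Ab_{-a,a}(h)$ the \emph{first layer}. In each $O$, take $\Ab_{-a,a}$ of the remaining zero-boundary field. We call the resulting components \emph{cells}, and write $\Phi(z)\in\{0,\pm2a\}$ for the label of the cell of $z$.

Suppose that $O$ has label $+a$, the other case being symmetric. By uniqueness in (T1), the cells in $O$ can also be obtained in two stages. First take $\Ab_{-a,2\lambda-a}$ in $O$. Its components have total label $0$ or $2\lambda$, and we call them \emph{outer cells} and \emph{blocks} respectively. Then take $\Ab_{-2\lambda,2a-2\lambda}$ in each block.

\begin{lemma}\label{lem:blocks}
\leavevmode
\begin{itemize}
\item[(a)] Repeat the construction in each outer cell, indefinitely. The boundaries of all the blocks obtained are the loops of $\Ab_{-2\lambda,2\lambda}(h)$.
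\item[(b)] The outer cells in $O$ are exactly the cells of label $0$ that touch $\partial O$. Each of them shares crosscuts with at least two blocks. Each block contains a cell of non-zero label.
\item[(c)] For $z\ne w$, let $E_{z,w}$ be the event that $z,w$ lie in the same block and $\Phi(z)\Phi(w)\ne0$. Then $\Eb[\Phi(z)\Phi(w)]=\pi\,\Pb[E_{z,w}]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By conformal invariance, a given point falls in a block with the same positive probability at each round. So the blocks cover almost every point. The labels stay bounded, so the decomposition $h=h_K+h^K$ passes to the limit, with labels $\pm2\lambda$. Apply (T1).

(b) By (T4), a cell of label $0$ inside a block does not touch $\partial O$. By (T3), the boundary of an outer cell contains no arc of $\partial O$. Being a Jordan curve, it contains at least two crosscuts, and so it touches $\partial O$. The blocks across these crosscuts are distinct, because a crosscut disconnects $O$. Finally, put $b'=2a-2\lambda\in(0,2\lambda)$. By the same splitting into two stages, the components of $\Ab_{b'-2\lambda,b'}$ labelled $b'$ are components of $\Ab_{-2\lambda,b'}$. They exist by (T3).

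(c) Let $F$ be the event that no block or outer cell contains both $z$ and $w$. Let $\Psi(z)$ be the label of the block or outer cell of $z$, and $X(z)$ the label of its CLE$_4$ loop. On $F$, the later increments of the labels at $z$ and $w$ are conditionally independent and centred. So
\[
\Eb[\Phi(z)\Phi(w)\mathbf 1_F]=\Eb[\Psi(z)\Psi(w)\mathbf 1_F]=\Eb[X(z)X(w)\mathbf 1_F].
\]
Now $F$ is the event that $z,w$ lie in different CLE$_4$ loops, minus the event that they lie in different CLE$_4$ loops of one outer cell. By (T2), applied in $D$ and in that cell, $X(z)X(w)$ integrates to zero on both events. Off $F$, we have $\Phi(z)\Phi(w)=4a^2\mathbf 1_{E_{z,w}}$, and $4a^2=\pi$.
\end{proof}

\subsection{From sets to curves}

A sequence of compact connected polygonal sets $K_j$ is \emph{uniformly locally connected} if for each $\eta>0$ there is $\ep>0$ such that, for all large $j$, any two points of $K_j$ within distance $\ep$ are joined in $K_j$ by a path of diameter at most $\eta$.

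\begin{lemma}\label{lem:curves}
Let such a sequence converge to $K$ in the Hausdorff distance, and let $O_j$ be a bounded component of $\Cb\setminus K_j$.
\begin{itemize}
\item[(a)] If the diameters of the $O_j$ are bounded below, then along a subsequence they contain a common point $z\notin K$.
\item[(b)] If they all contain $z\notin K$, and $O$ is the component of $z$ in $\Cb\setminus K$, then $\partial O_j\to\partial O$ as loops. A point in another component of $\Cb\setminus K$ is eventually outside $O_j$.
\end{itemize}
Part (b) also holds for the unbounded components, if they all avoid a fixed disc.
\end{lemma}

\begin{proof}
The sets $\Cb\setminus O_j$ have the same local connectedness property: follow the segment between two points, and bridge its first and last visits to $\partial O_j$ inside $K_j$.

(a) Take $p_j,q_j\in O_j$ at distance at least $2\eta$, and consider the circle of radius $\eta$ around $p_j$. Suppose that the inradius of $O_j$ tends to zero. Then we can move closely spaced points of the circle by $o(1)$ into $\Cb\setminus O_j$, and join consecutive ones there by paths of diameter $o(1)$. The resulting loop winds around $p_j$ but not around $q_j$, which is impossible since $O_j$ is connected. So along a subsequence the $O_j$ contain a fixed disc.

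(b) The domains $O_j$ converge to $O$ in the Carath\'eodory sense. For uniformly bounded domains with uniformly locally connected complements, this implies that the Riemann maps converge uniformly on the closed unit disc \cite[Corollary 2.4]{Pom}. Both claims follow, with $\partial O$ parametrized by its Riemann map. For unbounded components, apply an inversion.
\end{proof}

\section{Scaling limit of the clusters}\label{sec:limit}

Throughout, $G^\delta$ approximates a Jordan domain $D$, and $(H,\n,\n^\dagger)$ is the coupling on $G^\delta$. Thus $\n$ is the free model and $\n^\dagger$ is the wired one. We pass freely to subsequences and use Skorokhod's representation to make convergence almost sure. In doing so we always include, for each rational $\eta$, the smallest $\ep$ for which there is an $(\ep,\eta)$-pinch. By Theorem~\ref{thm:pinch}, its limit is positive. So, almost surely,
\begin{equation}\label{eq:nopinch}
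\text{for each rational $\eta>0$ there is $\ep>0$ with no $(\ep,\eta)$-pinch for all small $\delta$.}
\end{equation}

\subsection{The boundary cluster of the wired model}

Let $K^\delta$ be the union of the open edges of the cluster of $\gh$ in $\n^\dagger$, extended as in Section~\ref{sec:pinch} and cut off at a large box. Each hole of the cluster lies in a face of $K^\delta$. By Lemma~\ref{lem:coupling}(a), $\sqrt\pi H$ takes a single value $\pm a$ on the vertices of $G^\delta$ that lie in a given face and are incident to the cluster. This is the \emph{label} of the face and of the holes in it.

\begin{proposition}\label{prop:wired}
The following converge jointly in distribution: $K^\delta$ to the union of $\Ab_{-a,a}$ and the part of the box outside $D$, in the Hausdorff distance; and the labelled boundaries of its faces, as well as those of the holes, to the labelled loops of $\Ab_{-a,a}$.
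\end{proposition}

\begin{proof}
By compactness, we may assume that $K^\delta$ converges to a set $K$ and that the labels at rational points converge. By \eqref{eq:nopinch}, the sets $K^\delta$ are uniformly locally connected. So are the unions of the squares centred on the cluster, which have the same limit. By Lemma~\ref{lem:curves}, the boundaries of the faces and those of the holes both converge to the boundaries of the components of $D\setminus K$. Distinct components come from distinct holes. Let $h_K$ be the limiting label, extended by zero on $K$.

Fix distinct $z_1,\dots,z_n\in D$. By Corollary~\ref{cor:arm}(a), they are almost surely outside $K$. Each hole induces a simply connected graph. By Lemma~\ref{lem:coupling}(b), $\sqrt\pi H$ is given there by the label plus an independent copy of $\sqrt\pi H$ for that graph. Apply Proposition~\ref{prop:moments}(b) in $D$ and in the holes. The conditional moments are bounded by Proposition~\ref{prop:moments}(a), so
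\[
\Wick_D(z_1,\dots,z_n)=\Eb\Big[\sum_{I\subset\{1,\dots,n\}}\Wick_{D\setminus K}\big((z_j)_{j\in I}\big)\prod_{j\notin I}h_K(z_j)\Big].
\]
Given $(K,h_K)$, sample a GFF $h^K$ in $D\setminus K$, and put $h=h_K+h^K$. Integrate the identity against $\prod_jf(z_j)$, for a test function $f$. This shows that $(h,f)$ has the same Gaussian moments as for a GFF in $D$. So $h$ is a GFF, and $K\cap\overline D=\Ab_{-a,a}(h)$ by (T1).
\end{proof}

\subsection{The first generation of the free model}

The boundary of a hole of $K^\delta$ is a simple cycle $\ell$ of $G^\delta$. By Lemma~\ref{lem:coupling}, the restriction of $\n$ to the edges strictly inside $\ell$ is a wired model, with $\ell$ in the role of $\gh$. We call the holes of its boundary cluster \emph{discrete cells}. Given these two layers, the discrete cells carry independent couplings, in which $\n$ is again free.

A cluster of $\n$ is of the \emph{first generation} if one of its vertices is incident to a face in the $\n^\dagger$-cluster of $\gh$. The vertices incident to such faces are exactly those not strictly inside any $\ell$. Hence every cluster either is of the first generation or lies in a discrete cell. Since $\n^\dagger$ does not cross $\n$, first-generation clusters are outermost. The total label of a discrete cell is therefore the value on it of
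\[
\Phi^\delta=\sqrt\pi\sum_{\Cc\text{ of the first generation}}\epsilon_\Cc\,m_\Cc .
\]

Apply Proposition~\ref{prop:wired} in $D$, and then in each of the finitely many holes above a given diameter, which approximate Jordan domains. It follows that the two discrete layers converge, with their labels, to the first layer and the cells of a GFF $h$.

\begin{proposition}\label{prop:generation}
Jointly with the two layers, the outer boundaries of the first-generation clusters converge to the boundaries of the blocks. The inner boundaries of the cluster corresponding to a block converge to the boundaries of the cells in that block.
\end{proposition}

\begin{proof}
Assume that the layers converge almost surely. For $O$ in the first layer, let $\ell^\delta$ be the cycle converging to $\partial O$, and let $K_O^\delta$ be its union with the open edges inside it that are connected to it. By Proposition~\ref{prop:wired}, the bounded faces of $K_O^\delta$ converge to the cells in $O$.

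Draw the vertices of $G^\delta$ and the open edges of $\n$ in the plane. Call the unbounded component of the complement the \emph{sea}. The \emph{filling} of a cluster is its union with its bounded faces. The complement of the sea is the disjoint union of the fillings of the outermost clusters, and $H=0$ on the lattice faces in the sea.

\medskip\noindent\emph{Step 1: each block is enclosed by a cluster.}
Suppose that points $p^\delta$ of the sea converge to $p\in O$. Follow a path in the sea from $p^\delta$ until it first hits $\ell^\delta$. It stays in one face of $K_O^\delta$. This face has diameter bounded below and touches $\ell^\delta$. Its label is $0$, the height of the last lattice square visited. By Lemma~\ref{lem:blocks}(b),
\begin{equation}\label{eq:sea}
\text{along a subsequence, the face of $K_O^\delta$ containing $p^\delta$ converges to an outer cell.}
\end{equation}
So each compact subset of a block $B$ eventually avoids the sea. Since $B$ is connected, these subsets eventually lie in the filling of one outermost cluster $\Cc^\delta(B)$. This cluster is of the first generation, because $B$ contains a cell on which $\Phi\ne0$.

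\medskip\noindent\emph{Step 2: distinct blocks have distinct clusters.}
Take rational points $z\ne w$ of $D$, identified with the lattice faces containing them. By \eqref{eq:nesting},
\[
\Eb[H(z)H(w)]=\Eb\sum_\Cc m_\Cc(z)m_\Cc(w).
\]
Conditioning on the two layers and using the same formula in the discrete cells, we also get
\[
\Eb[H(z)H(w)]=\frac1\pi\Eb[\Phi^\delta(z)\Phi^\delta(w)]+\Eb\sum_{\Cc\text{ in a discrete cell}}m_\Cc(z)m_\Cc(w).
\]
Let $E^\delta_{z,w}$ be the event that some first-generation cluster has $m_\Cc(z)=m_\Cc(w)=1$. There is at most one such cluster. Subtracting the two identities and using Lemma~\ref{lem:blocks}(c) gives
\[
\pi\,\Pb[E^\delta_{z,w}]=\Eb[\Phi^\delta(z)\Phi^\delta(w)]\longrightarrow\Eb[\Phi(z)\Phi(w)]=\pi\,\Pb[E_{z,w}].
\]
By Step 1, on $E_{z,w}$ the event $E^\delta_{z,w}$ holds eventually. So the indicator of $E^\delta_{z,w}$ converges in probability to that of $E_{z,w}$. Along a subsequence it converges almost surely, for all rational pairs. Given blocks $B\ne B'$, choose $z\in B$ and $w\in B'$ in cells of non-zero label. Then $E_{z,w}$ fails, and hence $\Cc^\delta(B)\ne\Cc^\delta(B')$ eventually.

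\medskip\noindent\emph{Step 3: outer cells are not enclosed.}
Let $U$ be an outer cell in $O$, and $U^\delta$ the face of $K_O^\delta$ converging to it. This face is connected and meets no first-generation cluster. So it either avoids all their fillings or lies in one of them.

Suppose that the second case occurs along a subsequence, so that $U^\delta$ avoids the sea. Take distinct blocks $B,B'$ that share crosscuts with $U$. The union of $B$, $U$, $B'$ and the two open crosscuts is a connected open set that meets no other outer cell. By \eqref{eq:sea}, its compact subsets eventually avoid the sea. Then $\Cc^\delta(B)=\Cc^\delta(B')$, contrary to Step 2. So $U^\delta$ eventually avoids all first-generation fillings.

\medskip\noindent\emph{Step 4: fillings converge to blocks.}
Let $\Cc^\delta$ be first-generation clusters whose fillings converge, along a subsequence, to a set $Z$ of positive diameter. Each $\Cc^\delta$ lies in a face of $K^\delta$, so $Z\subset\overline O$ for some $O$ in the first layer. By Step 3, $Z$ avoids the outer cells. By Step 2, we may assume that $\Cc^\delta=\Cc^\delta(B_0)$ throughout for at most one block $B_0$, and that $\Cc^\delta\ne\Cc^\delta(B)$ eventually for each other block $B$.

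For these other blocks, $Z\cap\overline B=\emptyset$. Otherwise two distinct macroscopic clusters would approach the same point of $\overline B$. This point lies in $D$ by Lemma~\ref{lem:blocks}(a) and (T2), contradicting \eqref{eq:nopinch}.

By (T3), every crosscut lies in the closure of a block. So $Z\setminus\overline{B_0}$ is a subset of $\partial O$ that misses the endpoints of all crosscuts, and it is totally disconnected. But in a non-trivial continuum, every non-empty relatively open set contains a non-trivial continuum. Hence $B_0$ exists and $Z\subset\overline{B_0}$. By Step 1, $Z=\overline{B_0}$.

\medskip\noindent\emph{Step 5: convergence as curves.}
Fix a block $B\subset O$. We claim that $[\Cc^\delta(B)]$ converges to $\overline B$ minus the cells in $B$. By Step 4, any limit lies in $\overline B$ and contains $\partial B$, and it clearly avoids the cells. Any other point of $B$ is a limit of vertices of $K_O^\delta$. These vertices belong to first-generation clusters and lie in the filling of $\Cc^\delta(B)$, so they belong to $\Cc^\delta(B)$. This proves the claim.

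The sets $[\Cc^\delta(B)]$ are uniformly locally connected by \eqref{eq:nopinch}. By Step 1, the unbounded components of their complements eventually avoid each compact subset of $B$. Lemma~\ref{lem:curves} now gives the convergence of the outer and inner boundaries. By Steps 2 and 4, this accounts for each macroscopic first-generation cluster exactly once.
\end{proof}

\subsection{Proofs of the main theorems}

Define the clusters and cells of generation $k+1$ by repeating the construction in each discrete cell of generation $k$. The last lemma shows that late generations can be neglected.

\begin{lemma}\label{lem:tail}
For each $\eta>0$ there are $C_\eta,c_\eta>0$ such that the expected number of clusters of diameter at least $\eta$ outside the first $k$ generations is at most $C_\eta(1-c_\eta)^k$, uniformly in $\delta$.
\end{lemma}

\begin{proof}
The case $k=0$ is Corollary~\ref{cor:arm}(b). By the Markov property, it is then enough to prove the following in any simply connected graph $G$: given that a set $\Cc$ of diameter at least $\eta$ is a cluster, it is of the first generation with probability at least $c_\eta$.

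This is clear if $\Cc$ meets $\partial G$. Otherwise, let $W$ be the component of $G\setminus\Cc$ containing $\partial G$. The faces of $G[W]$ are faces of $G$, except for one face $f$ that contains $\Cc$. If $\n^\dagger$ joins $\gh$ to $f$ in $G[W]^*$, then the first lattice square of $f$ on the path is incident to $\Cc$, so $\Cc$ is of the first generation.

By Lemmas~\ref{lem:coupling} and~\ref{lem:merge}, this connection has conditional probability $\langle\sigma_\gh\sigma_f\rangle^2$. The graph $G[W]^*$ is the dual lattice with the sites outside $G$ merged, and with a connected set of diameter at least $\eta$ merged. By Griffiths' inequality, the correlation is at least the FK probability that this set is connected to the wired boundary of our fixed large box. This is bounded below by Theorem~\ref{thm:rsw} and the FKG inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
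Discrete cells approximate Jordan domains, and finitely many cells of each generation exceed a given diameter. So Proposition~\ref{prop:generation} can be iterated. For each $k$, the boundaries of the first $k$ generations converge to the boundaries of the blocks of the first $k$ rounds and of the cells in these blocks. By Lemma~\ref{lem:tail}, the probability that a later generation has a loop of diameter more than $2\eta$ tends to zero as $k\to\infty$, uniformly in small $\delta$. By Fatou's lemma, the same holds in the limit. Hence the whole family converges.

By Steps 1 and 3 above, a macroscopic cluster is outermost exactly when all the discrete cells containing it converge to outer cells. By Lemma~\ref{lem:blocks}(a), the outer boundaries of these clusters converge to the CLE$_4$ of $h$. The cells in a block of positive label are the components of the complement of $\Ab_{-2\lambda,2a-2\lambda}$, and $2a-2\lambda=(2\sqrt2-2)\lambda$. For a negative label the signs are reversed, which does not change the law of the loops. Inside each cell the construction starts afresh. Conformal invariance follows from (T1).
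\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wired}]
By Proposition~\ref{prop:wired}, the inner boundaries of the cluster of $\gh$ converge to $\Lc_{-a,a}$. By Lemma~\ref{lem:coupling}(b), its holes carry independent free models. Apply Theorem~\ref{thm:free} in each of the finitely many holes above a given diameter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
All layers converge jointly to the iterated sets $\Ab_{-a,a}$ of one GFF $h$. By Lemma~\ref{lem:blocks}(b) and (T3), blocks are determined by two consecutive layers. So the loops of $\n$ and $\n^\dagger$ converge jointly to the stated functions of $h$.

The two nesting fields are the restrictions of $H$ to the faces and to the vertices of $G^\delta$, and what follows applies to both. Let $\Phi_k^\delta$ be the contribution of the first $k$ generations to $\sqrt\pi H$. It is bounded by $2ak$, and converges almost everywhere to the label $\Phi_k$ of the cells of generation $k$. By the Markov property, the covariance of $\sqrt\pi H-\Phi^\delta_k$ is
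\[
R_k^\delta(z,w)=\pi\,\Eb\sum_{\Cc\text{ of generation}>k}m_\Cc(z)m_\Cc(w).
\]
Applying Corollary~\ref{cor:arm}(b) at dyadic scales bounds this by $C\log(C/|z-w|)$. By Lemma~\ref{lem:tail}, $\limsup_{\delta\to0}R_k^\delta(z,w)\to0$ as $k\to\infty$, for $z\ne w$. The covariance of $h-\Phi_k$ is at most $\liminf_{\delta\to0}R_k^\delta$, by Proposition~\ref{prop:moments} in the cells and Fatou's lemma. By dominated convergence, both remainders, integrated against a test function, tend to zero in $L^2$ as $\delta\to0$ and then $k\to\infty$. Thus $\sqrt\pi H\to h$ jointly with the loops.
\end{proof}

\end{document}
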